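\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\title{A short proof of the local Ricci curvature gap for Ricci shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan--Zhang proved that a Ricci shrinker is gaussian if its Ricci curvature is below a dimensional constant on the unit ball about a minimum point of the potential. We give a short proof of this theorem. Two elementary monotonicity formulas reduce it to Anderson's $\varepsilon$-regularity theorem and Yokota's entropy gap, so that neither the Cheeger--Colding theory nor the structure theory of shrinker limit spaces is needed. The local $\nu$-entropy gap of Chan--Zhang is recovered as a consequence.
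\end{abstract}

\section{Introduction}

Let $(M^n,g)$ be a complete connected Riemannian manifold, $n\ge2$, and let $f$ be a smooth function on $M$. We call $(M,g,f)$ a (normalized) Ricci shrinker if
\begin{align}\label{eq:shrinker}
\Ric+\nabla^2f=\tfrac12 g,\qquad |\nabla f|^2+R=f.
\end{align}
The potential $f$ attains its minimum \cite{CZ10}, and the notation $(M,g,f,p)$ indicates that a minimum point $p$ has been chosen. The flat example $(\mathbb R^n,g_e,|x|^2/4,0)$ is called the gaussian shrinker.

Several theorems say that the gaussian shrinker is isolated. Under global hypotheses, Yokota \cite{Yo09,Yo12} found a gap for the entropy (see also Carrillo--Ni \cite{CN09}), Munteanu--Wang \cite{MW11} for the supremum of $|{\Ric}|$, and Li--Wang \cite{LW20} for the pointed Gromov--Hausdorff distance. On a large ball about $p$, there are gaps for the local entropy and the full curvature tensor, due to Chan--Ma--Zhang \cite{CMZ25}, and for the volume ratio, due to Wang--Wang \cite{WW25}. For K\"ahler shrinkers, J.~Zhang \cite{Zh26} obtained a dimensional gap for the scalar curvature near $p$.

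This article concerns the main result of Chan--Zhang \cite[Theorem 1.2]{CZ26}, which is the case $r=1$ of the following statement.

\begin{Theorem}\label{Thm:Ric}
For every $n$ there exists $\varepsilon(n)>0$ such that a Ricci shrinker $(M^n,g,f,p)$ is gaussian whenever
\begin{align*}
\Ric\le\varepsilon(n)\,r^2g\quad\text{ on }\quad B(p,r)
\end{align*}
for some $r\in(0,1]$.
\end{Theorem}

The proof in \cite{CZ26} has two stages. The first rules out collapsing at $p$ by a blow-up argument. It constructs conical functions and combines Anderson's $\varepsilon$-regularity with the almost cone theorem of Cheeger--Colding and with Colding's volume convergence. The second stage passes to a singular limit of shrinkers, applies the structure theory of Li--Li--Wang \cite{LLW21}, and ends with the Gromov--Hausdorff gap of \cite{LW20}.

We replace each stage by a direct inequality. First, the flow of $\nabla f$ is almost a dilation near $p$, so the volume ratio at $p$ is almost nondecreasing in the radius. Anderson's theorem then forbids this ratio to take values in a certain interval below $1$. The ratio starts at $1$ and is continuous, so it stays close to $1$. Second, the integral of $(4\pi\tau)^{-n/2}e^{-f/\tau}$ is nondecreasing for $\tau\le1$. For small $\tau$ it is bounded from below by the local volume estimate, and at $\tau=1$ it is the quantity in Yokota's theorem.

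\bigskip

\noindent\emph{Remarks.}
\begin{enumerate}[(1)]
\item The idea of applying Anderson's theorem to the volume ratio at $p$ is taken from \cite{CZ26}, which follows \cite{LLW21}. The monotonicity in $\tau$ is due to Wang--Wang \cite{WW25}, who combined it with the entropy gap by letting $\tau\to\infty$; we use small $\tau$ instead. Bounding volumes from below by means of $\Delta f$ and $|\nabla f|$ is a familiar device for solitons; see for instance \cite{CN09}.
\item It is remarked in \cite{CZ26} that each radius $r$ admits some gap $\varepsilon(r,n)$. Our proof gives the form $\varepsilon(n)r^2$ at no extra cost.
\item The criterion for removable Type~I singularities \cite[Theorem 1.4]{CZ26} is deduced there from the case $r=1$, and that deduction is unaffected.
\end{enumerate}

Theorem \ref{Thm:Ric} also shortens the proof of the second gap theorem of Chan--Zhang \cite[Theorem 1.3]{CZ26}. The local $\nu$-functional is defined in \S\ref{sec:nu}.

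\begin{Theorem}\label{Thm:nu}
For every $n$ there exists $\varepsilon'(n)>0$ such that a Ricci shrinker $(M^n,g,f,p)$ is gaussian whenever
\begin{align*}
\nu\big(B(p,1),g,1\big)\ge-\varepsilon'(n).
\end{align*}
\end{Theorem}

\section{Preliminaries}

We collect here the quoted results. The proof of Theorem \ref{Thm:Ric} uses only \S\ref{sec:anderson} and \S\ref{sec:entropy}. Throughout, $\omega_n$ is the volume of the Euclidean unit ball, and
\begin{align*}
d(x):=d(p,x),\qquad v(s):=\frac{|B(p,s)|}{\omega_ns^n}.
\end{align*}
The function $v$ is continuous, because distance spheres have measure zero, and $v(s)\to1$ as $s\to0$.

\subsection{Anderson's $\varepsilon$-regularity}\label{sec:anderson}

The following is the local form of Anderson's harmonic radius estimate \cite[Theorem 3.2, Remark 3.3]{And90}; a detailed proof is in \cite[\S2]{H19}.

\begin{Theorem}[Anderson]\label{Thm:Anderson}
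There exists $\delta=\delta(n)\in(0,1)$ for which the following holds. If $(M^n,g)$ is complete, $|{\Ric}|\le\delta$ on $B(p,1)$, and $v(1)\ge1-\delta$, then $B(p,\delta)$ carries a coordinate chart in which
\begin{align*}
\tfrac12g_e\le g\le2g_e,\qquad |\partial_kg_{ij}|\le\delta^{-1}.
\end{align*}
\end{Theorem}

We need only its consequence for volumes: there is $C_0=C_0(n)>0$ such that, if $|{\Ric}|\le\delta s^{-2}$ on $B(p,s)$ and $v(s)\ge1-\delta$, then
\begin{align}\label{eq:improve}
v(\theta s)\ge1-C_0\theta\qquad\text{ for all }\quad\theta\in(0,1].
\end{align}
To see this, rescale so that $s=1$. Make an affine change of the chart so that $p$ is the origin and $g=g_e$ there. The new chart covers $\{|x|<c\}$, and on this set $(1-C|x|)g_e\le g\le(1+C|x|)g_e$, where $c,C>0$ depend only on $n$ and $cC<1$. For $\theta<c$, the ball $B(p,\theta)$ therefore contains $\{|x|<(1-C\theta)\theta\}$, and so $v(\theta)\ge(1-C\theta)^{3n/2}$. Thus \eqref{eq:improve} holds with $C_0=\max\{2nC,1/c\}$.

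\subsection{The shrinker entropy}\label{sec:entropy}

Every shrinker has $R\ge0$, by Chen \cite{Che09}. Hence \eqref{eq:shrinker} gives
\begin{align}\label{eq:basic}
\Delta f=\tfrac n2-R,\qquad 0\le R\le f,\qquad |\nabla f|^2\le f.
\end{align}
By Cao--Zhou \cite[Theorems 1.1, 1.2]{CZ10}, there is a constant $A$, depending on the shrinker, such that
\begin{align}\label{eq:growth}
\tfrac14(d-A)_+^2\le f\le\tfrac14(d+A)^2,\qquad |B(p,s)|\le A(1+s)^n.
\end{align}
We use \eqref{eq:growth} only to justify operations with integrals. In particular,
\begin{align*}
h(\tau):=\int_M(4\pi\tau)^{-n/2}e^{-f/\tau}\,dg
\end{align*}
is finite for all $\tau>0$. The number $\log h(1)$ is the shrinker entropy.

\begin{Theorem}[Yokota \cite{Yo12}]\label{Thm:Yokota}
There exists $\sigma=\sigma(n)>0$ such that every $n$-dimensional Ricci shrinker with $h(1)\ge1-\sigma$ is gaussian.
\end{Theorem}

The next lemma is contained in \cite[Proposition 2.6]{WW25}. We include the short computation.

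\begin{Lemma}[Wang--Wang]\label{Lm:h}
On any Ricci shrinker, $h(\tau)\le h(1)$ for $0<\tau\le1$.
\end{Lemma}

\begin{proof}
Let $u=(4\pi\tau)^{-n/2}e^{-f/\tau}$, so that $\tau\partial_\tau u=(\frac f\tau-\frac n2)u$. By \eqref{eq:shrinker} and \eqref{eq:basic},
\begin{align*}
\operatorname{div}(u\nabla f)=\Big(\frac n2-R-\frac{f-R}{\tau}\Big)u=-\tau\partial_\tau u+\frac{1-\tau}{\tau}Ru.
\end{align*}
By \eqref{eq:basic} and \eqref{eq:growth}, each term here is integrable, locally uniformly in $\tau$, and so is $u|\nabla f|$. We may therefore apply the divergence theorem and differentiate under the integral. This gives $\tau^2h'(\tau)=(1-\tau)\int_MRu\,dg\ge0$.
\end{proof}

\subsection{The local $\nu$-functional}\label{sec:nu}

For an open set $\Omega$, define
\begin{align*}
\nu(\Omega,g,1):=\inf\left\{\int_\Omega\Big(\tau\big(4|\nabla w|^2+Rw^2\big)-w^2\log w^2\Big)dg-n-\frac n2\log4\pi\tau\right\},
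\end{align*}
where the infimum is over $\tau\in(0,1]$ and Lipschitz functions $w$ with compact support in $\Omega$ and $\int w^2\,dg=1$.

Let $\phi_t$ be the flow of $\nabla f$, which is complete by \eqref{eq:basic} and \eqref{eq:growth}. The canonical Ricci flow of the shrinker is $g_t=(1-t)\phi_{-\log(1-t)}^*g$ for $t<1$. We need the following special case of the pseudolocality theorem of Li--Wang, and a rigidity theorem of Cheng.

\begin{Theorem}[{\cite[Theorem 24]{LW20}}]\label{Thm:pseudo}
There exist $\delta_0(n)>0$ and $t_0(n)\in(0,1)$ such that, if a Ricci shrinker satisfies $\nu(B(p,1),g,1)>-\delta_0$, then
\begin{align*}
|{\Rm_{g_{t_0}}}|\le t_0^{-1}\ \text{ on }\ B_{g_{t_0}}(p,\tfrac12),\qquad
|B_{g_{t_0}}(p,\rho)|_{g_{t_0}}\ge\tfrac12\omega_n\rho^n\ \text{ for }\ 0<\rho<\sqrt{t_0}.
\end{align*}
\end{Theorem}

\begin{Theorem}[{\cite[Theorem 1.4]{Cheng23}}]\label{Thm:Cheng}
An open subset $\Omega$ of a Riemannian manifold with $\nu(\Omega,g,1)\ge0$ is flat.
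\end{Theorem}

\section{The proof of Theorem \ref{Thm:Ric}}

Let $0<\varepsilon\le\frac12$ and $0<r\le1$, and assume throughout this section that
\begin{align*}
\Ric\le\varepsilon r^2g\quad\text{ on }\quad B(p,r).
\end{align*}
Since $R\ge0$, the eigenvalues of $\Ric$ on this ball lie in $[-(n-1)\varepsilon,\varepsilon]$. Put $b:=\frac12+(n-1)\varepsilon$. Then, on $B(p,r)$,
\begin{align}\label{eq:Hess}
|{\Ric}|\le n^2\varepsilon,\qquad 0\le\nabla^2f\le bg,\qquad \Delta f\ge n(\tfrac12-\varepsilon)=n(b-n\varepsilon).
\end{align}
At the minimum point we have $\nabla f(p)=0$ and $f(p)=R(p)\le n\varepsilon r^2$. Integrating the Hessian bound along minimizing geodesics from $p$ gives
\begin{align}\label{eq:f}
|\nabla f|\le b\,d,\qquad f\le n\varepsilon r^2+\tfrac b2d^2\le\tfrac14d^2+2n\varepsilon r^2\qquad\text{ on }\quad B(p,r).
\end{align}

We begin with an almost monotonicity in the direction opposite to that of Bishop--Gromov.

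\begin{Lemma}\label{Lm:reverse}
For $0<s\le r$ and $0<\theta\le1$, we have $v(s)\ge\theta^{2n^2\varepsilon}\,v(\theta s)$.
\end{Lemma}

\begin{proof}
Let $\phi_t$ be the flow of $\nabla f$, and define $T\ge0$ by $e^{-bT}=\theta$. By \eqref{eq:f} and Gronwall's inequality, $d(\phi_t(x))\le e^{bt}d(x)$ for as long as the trajectory of $x$ stays in $B(p,r)$. Hence $\phi_t$ embeds $B(p,\theta s)$ into $B(p,s)$ for every $t\in[0,T]$. By \eqref{eq:Hess} and $b\ge\frac12$, the Jacobian of $\phi_T$ at $x\in B(p,\theta s)$ is
\begin{align*}
\exp\int_0^T\Delta f(\phi_t(x))\,dt\ \ge\ e^{n(b-n\varepsilon)T}=\theta^{-n+n^2\varepsilon/b}\ \ge\ \theta^{-n+2n^2\varepsilon}.
\end{align*}
Therefore $|B(p,s)|\ge\theta^{-n+2n^2\varepsilon}|B(p,\theta s)|$. Divide by $\omega_ns^n$.
\end{proof}

By itself this estimate does not prevent collapsing, since the factor $\theta^{2n^2\varepsilon}$ vanishes as $\theta\to0$. With \eqref{eq:improve}, however, a single value of $\theta$ suffices. Set
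\begin{align*}
\eta:=1-\varepsilon^{2n^2\varepsilon}(1-C_0\varepsilon).
\end{align*}
Then $\eta>0$, and $\eta\to0$ as $\varepsilon\to0$. From now on we take $\varepsilon$ so small, depending only on $n$, that $n^2\varepsilon\le\delta$ and $\eta<\delta$.

\begin{Lemma}\label{Lm:volume}
For all $s\in(0,r]$, we have $v(s)\ge1-\eta$.
\end{Lemma}

\begin{proof}
Suppose that $s\in(0,r]$ and $v(s)\ge1-\delta$. By \eqref{eq:Hess}, we have $|{\Ric}|\le\delta\le\delta s^{-2}$ on $B(p,s)$. Lemma \ref{Lm:reverse} and \eqref{eq:improve}, both with $\theta=\varepsilon$, give
\begin{align*}
v(s)\ge\varepsilon^{2n^2\varepsilon}\,v(\varepsilon s)\ge\varepsilon^{2n^2\varepsilon}(1-C_0\varepsilon)=1-\eta.
\end{align*}
Thus on $(0,r]$ the function $v$ takes no value in the nonempty interval $[1-\delta,1-\eta)$. Since $v$ is continuous and tends to $1$ at $0$, it never drops below $1-\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Ric}]
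Take $\tau=\sqrt\varepsilon\,r^2\le1$. By Lemma \ref{Lm:h} and \eqref{eq:f},
\begin{align*}
h(1)\ge h(\tau)\ge e^{-2n\sqrt\varepsilon}\int_{B(p,r)}(4\pi\tau)^{-n/2}e^{-d^2/4\tau}\,dg.
\end{align*}
The superlevel sets of the last integrand in $B(p,r)$ are balls about $p$ of radius at most $r$. By Lemma \ref{Lm:volume} and the layer cake formula, the integral is at least $1-\eta$ times the corresponding Euclidean integral over $\{|x|<r\}$. Substituting $x=\sqrt\tau\,y$, we obtain
\begin{align*}
h(1)\ge(1-\eta)\,e^{-2n\sqrt\varepsilon}\int_{\{|y|<\varepsilon^{-1/4}\}}(4\pi)^{-n/2}e^{-|y|^2/4}\,dy.
\end{align*}
The right-hand side depends only on $n$ and $\varepsilon$, and it tends to $1$ as $\varepsilon\to0$. Fix $\varepsilon=\varepsilon(n)$ so small that it is at least $1-\sigma(n)$. Then the shrinker is gaussian by Theorem \ref{Thm:Yokota}.
\end{proof}

\section{The proof of Theorem \ref{Thm:nu}}

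As in \cite[\S5]{CZ26}, we use pseudolocality and Cheng's theorem to show that the curvature is small near $p$. Theorem \ref{Thm:Ric} then takes the place of the global limit considered there.

\begin{proof}[Proof of Theorem \ref{Thm:nu}]
If the theorem fails, there are non-gaussian shrinkers $(M_i^n,g_i,f_i,p_i)$ with $\nu(B(p_i,1),g_i,1)\ge-\delta_0/(2i)$. The flow of $\nabla f_i$ fixes $p_i$, so the pointed time-$t$ slice of the canonical flow is isometric to $(M_i,(1-t)g_i,p_i)$. Theorem \ref{Thm:pseudo} therefore gives
\begin{align*}
|{\Rm_{g_i}}|\le t_0^{-1}\ \text{ on }\ B(p_i,\tfrac12),\qquad |B(p_i,\rho)|\ge\tfrac12\omega_n\rho^n\ \text{ for }\ 0<\rho<\sqrt{t_0}.
\end{align*}
By the same isometry, this curvature bound holds on the time-$t$ ball of radius $\frac12$ about $p_i$ for all $t\in[-1,0]$. Shi's local estimates \cite{Shi89} then bound each derivative of $\Rm_{g_i}$ on a ball of fixed radius about $p_i$. The injectivity radius at $p_i$ is bounded from below by Cheeger--Gromov--Taylor \cite{CGT82}. Hence there is $r=r(n)\in(0,\frac13)$ such that, in normal coordinates at $p_i$, a subsequence of $g_i$ converges smoothly on $\{|x|<3r\}$ to a metric $g_\infty$.

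Let $\Omega=\{|x|<2r\}$, and let $(w,\tau)$ be admissible for $\nu(\Omega,g_\infty,1)$. After multiplying $w$ by constants tending to $1$, the pair is admissible for $\nu(B(p_i,1),g_i,1)$. Letting $i\to\infty$ shows that $\nu(\Omega,g_\infty,1)\ge0$, so $g_\infty$ is flat on $\Omega$ by Theorem \ref{Thm:Cheng}. Consequently $\Ric_{g_i}\le\varepsilon(n)r^2g_i$ on $B(p_i,r)$ for large $i$. By Theorem \ref{Thm:Ric} these shrinkers are gaussian, a contradiction.
\end{proof}

\end{document}
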